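\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title{Which data-driven choices of a hypothesis need no adjustment for multiplicity?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For three-arm trials with an unstable reference it has been proposed to let the data choose a hypothesis and to test it at the full level $\alpha$. Such strategies have so far been justified one at a time. We determine all rules for choosing a linear contrast that need no adjustment. Call two data sets \emph{rivals} if each gives the larger estimate of the contrast that it selects. We prove that the unadjusted one-sided confidence bound for the selected contrast is valid under all normal distributions if and only if, apart from a null set, there are no rivals. For contrasts in an open half-space, it is valid under all distributions if and only if there are no cycles of the same kind. These conditions are the weak and the strong axiom of revealed preference. For an arbitrary such rule, the worst error probability over all distributions lies between $m\alpha$ and $2m\alpha$ (capped at one), where $m$ is the largest number of mutual rivals. The lower value is exact in three-arm trials, and the upper value is approached with four arms. We also obtain a sharp correction for rules with only slight rivalry, and simultaneous bounds for co-primary hypotheses that use the unadjusted normal quantile.
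\end{abstract}

\section{Introduction}

In the `gold standard' design \cite{KR}, an experimental treatment $E$ is compared with a reference $R$ and a placebo $P$. If the reference performs poorly in the trial, non-inferiority to it says little. Brannath, Scharpenberg and Schmidt \cite{BSS} therefore let a \emph{filter}, based on the observed reference effect, decide whether non-inferiority to $R$ or superiority over $P$ by a margin is tested. They show that this controls the family-wise error rate (FWER) under a condition on the sample sizes, which makes the strategy equivalent to a hierarchical test. They also ask for filters that need no such condition. One such filter was derived from the intersection-union principle in \cite{SB}.

Behind this lies a general question: when may the same data be used to choose a hypothesis and to test it, without any correction? The literature on selective inference is mainly concerned with constructing corrections. These are simultaneous \cite{Berk}, conditional \cite{Lee,NPW}, based on stability \cite{ZJ}, or adapted to the plausible candidates \cite{AKM,ZF,ShiB}. Some cases without correction are known. They include intersection-union tests \cite{Berger}, stepwise bounds in a fixed order \cite{HB}, and the two-sided interval for the larger of two exchangeable, symmetric estimates \cite{BHS}. For independent arms, monotonicity of the selection is known to determine the sign of the bias \cite{SRR}. We are not aware of a condition that is both necessary and sufficient.

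In this article we give such a condition for one-sided inference on linear contrasts. It involves only pairs of data sets. It does not refer to the level, the covariance matrix or the number of candidate hypotheses, which may be infinite. The same notion determines, up to a factor two that cannot be improved, the distribution-free cost of any other rule.

Several ingredients come from other fields. Our conditions are versions of the axioms of revealed preference \cite{Sam,Hou}, and the weak one is known in optimization as quasimonotonicity \cite{KS}. The two axioms are known to agree in the plane \cite{Rose} and to differ in higher dimensions \cite{Gale}. Bounding the size of a set by its distance from its mirror image is a classical use of isoperimetry. Our counting argument extends the tournament argument for the jackknife+ \cite{Jack}. The contribution here is to show that these notions govern the error rate after selection.

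Section~\ref{s:design} sets up the problem and Section~\ref{s:free} contains the characterization for normal estimates. Two further sections treat arbitrary distributions and corrections of the bound. An example and a discussion follow. The proofs are collected in the Appendix.

\section{Description of the test design}\label{s:design}

Let $X\sim N(\mu,\Sigma)$ be a vector of $d$ estimates, with $\Sigma$ known and positive definite. The standard error of the contrast $v^\top X$ is $\sigma(v)=(v^\top\Sigma v)^{1/2}$. Throughout, $0<\alpha<1/2$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

A \emph{selection rule} is a pre-specified Borel map $w:\R^d\to\R^d$ that is not identically zero. Having observed $X$, we make the unadjusted claim
\[
w(X)^\top\mu>w(X)^\top X-z_\alpha\,\sigma(w(X)).
\]
The value $w(X)=0$ means that no claim is made. The rule is \emph{complete} if it never takes this value. The probability of a false claim is
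\begin{equation}\label{err}
\Err(\alpha,\mu,\Sigma)=\Pr\bigl\{w(X)\ne0,\ \ w(X)^\top(X-\mu)\ge z_\alpha\,\sigma(w(X))\bigr\}.
\end{equation}
Suppose that each candidate $v$ comes with a hypothesis $v^\top\mu\le\delta_v$, and that the selected hypothesis is tested at level $\alpha$. Then the FWER is at most \eqref{err}, with equality if $\delta_v=v^\top\mu$ for all $v$. Bounding \eqref{err} is thus the same as controlling the FWER for all margins.

In a three-arm trial with group means $X_E,X_R,X_P$ we take $X=(e,r)$, where $e=X_E-X_P$ and $r=X_R-X_P$. The contrast $(1,-f)$ compares $E$ with a mixture of the two controls. A filter selects $f=1$ or $f=0$.

We say that a data set $x\in\R^d$ \emph{beats} a data set $y$ if
\[
w(x)^\top x>w(x)^\top y,
\]
that is, if the contrast selected at $x$ looks better at $x$ than at $y$. Two data sets are \emph{rivals} if each beats the other. A \emph{cycle} is a sequence $x_1,\dots,x_k$ in which each member beats the next and $x_k$ beats $x_1$. If $w(x)$ is read as the price vector at which the bundle $x$ is bought, then the absence of rivals and the absence of cycles are the weak and the strong axiom of revealed preference, in their versions with strict inequalities.

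Rivals are the simplest instance of the winner's curse. If $X$ were equal to $x$ or $y$ with probability $1/2$ each, then $x$ and $y$ would be rivals exactly when the selected estimate exceeds its target with certainty.

\section{Selection rules that need no adjustment}\label{s:free}

Our main result says that this simplest instance is the only obstacle.

\begin{theorem}\label{t:main}
For any selection rule, the following are equivalent.
\begin{enumerate}
\item[(a)] Outside some Lebesgue null set, no two data sets are rivals.
\item[(b)] $\Err(\alpha,\mu,\Sigma)\le\alpha$ for all $\alpha$, $\mu$ and $\Sigma$.
\end{enumerate}
For a complete rule, they are also equivalent to:
\begin{enumerate}
\item[(c)] For one level $\alpha$, $\Err(\alpha,\mu,\Sigma)\le\alpha$ for all $\mu$ and $\Sigma$.
\end{enumerate}
If (a) fails, then $\liminf_{\alpha\to0}\ \sup_{\mu,\Sigma}\Err(\alpha,\mu,\Sigma)/\alpha\ge2$.
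\end{theorem}

Hence a rule either costs nothing or, at small levels and in the worst case, costs as much as a second hypothesis. The following rules have no rivals. Here $v_1,\dots,v_K$ are contrasts and $c_1,\dots,c_K$ are arbitrary constants.
\begin{itemize}
\item Rule 1: Select the first $v_j$ with $v_j^\top x<c_j$, and $v_K$ if there is none. A data set cannot beat one that selects a later index. This is the rule behind hierarchical testing.
\item Rule 2: Select a $v_j$ that minimizes $v_j^\top x+c_j$. If $x$ beats $y$, the minimum is larger at $x$ than at $y$. This is the rule behind intersection-union tests.
\item Rule 3: Use any $w$ with $(w(x)-w(y))^\top(x-y)\le0$ for all $x,y$. The left side is positive for rivals. An example is $w(x)=b-Ax$ with $A+A^\top$ positive semidefinite. Rules of this type can have cycles, and then no ordering of the data sets explains their validity.
\end{itemize}
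If a rule is constant on each of finitely many polyhedra, checking (a) amounts to one linear feasibility problem for each pair of polyhedra.

Two extensions are immediate. First, several rules $w_1,w_2,\dots$ may be used at once, provided that $w_j(x)^\top(x-y)$ and $w_k(y)^\top(y-x)$ are never both positive. To see this, apply the theorem to the rule that picks the first false claim. Second, let $\Sigma$ be known up to a factor $\tau^2$ that has the usual independent estimate $s^2$. Given $s$, the $t$-bound is a normal bound with critical value $t_\alpha s/\tau$. Its conditional error is at most $1-\Phi(t_\alpha s/\tau)$, which has mean $\alpha$. The rule may depend on $s$, if it has no rivals for each fixed $s$.

For complete rules, the error event has a simple shape.

\begin{theorem}\label{t:half}
Let $w$ be complete and without rivals. For all $\alpha,\mu,\Sigma$, the event in \eqref{err} is contained in a hyperplane, or in a half-space $\{x:v^\top(x-\mu)\ge z_\alpha\sigma(v)\}$ with a fixed $v\neq0$.
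\end{theorem}

This has two consequences. If $X$ is not normal, but every $v^\top(X-\mu)/\sigma(v)$ has a distribution function within $\eta$ of $\Phi$, then the error is at most $\alpha+2\eta$, whatever the dimension. Moreover, if the margins are $\delta_v=v^\top\mu_0$ for some $\mu_0$, then the probability of a rejection never exceeds that of one fixed level-$\alpha$ test. A free choice can thus make a claim more relevant, but it cannot make a claim more likely than under that test.

Theorem~\ref{t:main} requires validity for all $\Sigma$. For two common designs we can also give the answer within smaller classes of covariance matrices.

\begin{corollary}\label{c:arms}
Fix $\alpha$.
\begin{enumerate}
\item[(a)] In a three-arm trial let $w(e,r)=(1,-f(r))$. If $f$ is nondecreasing, there are no rivals. Conversely, if $\Err(\alpha,\mu,\Sigma/n)\le\alpha$ for one $\Sigma$, all $\mu$ and all $n\in\mathbb N$, then $f$ agrees almost everywhere with a nondecreasing function.
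\item[(b)] Let $X_0,\dots,X_K$ be independent, and compare arm $0$ with the control $S=S(X_1,\dots,X_K)$. The error is at most $\alpha$ for all means and variances if and only if, for every $j$ and $t>0$ and almost every $x$ with $S(x)=j$, adding $t$ to $x_j$ leaves $S=j$.
\end{enumerate}
\end{corollary}

\section{Accounting for uncertainty in the distribution}\label{s:any}

Now let $X$ have an arbitrary distribution $Q$ on $\R^d$, and put
\[
\pi(x)=Q\{y:w(x)^\top y\ge w(x)^\top x\},\qquad
\Err^*(\alpha)=\sup_Q\ Q\{x:\pi(x)\le\alpha\}.
\]
For normal $Q$, the event $\pi(X)\le\alpha$ is the event in \eqref{err}. In a location family, it is the failure of the exact unadjusted bound. More generally, suppose that each hypothesis has a valid $p$-value that is a nonincreasing function of its estimate $v^\top X$. If the selected hypothesis is true, its $p$-value is at least $\pi(X)$. Hence $\Err^*(\alpha)$ bounds the FWER.

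The \emph{rival number} $m\in\{1,2,\dots,\infty\}$ of a rule is the largest number of data sets that are pairwise rivals. No null sets are discarded here, since $Q$ may be discrete.

\begin{theorem}\label{t:any}
Assume that some $q\in\R^d$ satisfies $w(x)^\top q>0$ whenever $w(x)\ne0$.
\begin{enumerate}
\item[(a)] $\Err^*(\alpha)\le\alpha$ if and only if the rule has no cycle.
\item[(b)] $\min(m\alpha,1)\le\Err^*(\alpha)\le2m\alpha$.
\item[(c)] If $d=2$ and all selected contrasts have the form $(1,-f)$, then $\Err^*(\alpha)=\min(m\alpha,1)$.
\item[(d)] For $d=3$ and every $m\le1/(2\alpha)$, there is a complete rule with contrasts $(1,-f_1,-f_2)$ and rival number $m$ for which $\Err^*(\alpha)=2m\alpha$.
\end{enumerate}
\end{theorem}

The assumption holds if all contrasts give positive weight to the experimental arm. It is used only for the lower bounds.

By (b), testing at level $\alpha/(2m)$ is always valid, and no level above $\alpha/m$ is valid for all distributions. The number of candidates does not enter. For instance, suppose that the best of $K$ doses is compared with the best of any number of controls. Then $m\le K$, because the sample space splits into $K$ parts, on each of which the rule is of the second type above.

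Parts (c) and (d) separate trials with three arms from larger ones. With three arms, a rule without rivals is valid under every distribution. With four arms, a rule can be valid under every normal distribution and yet have an error arbitrarily close to $2\alpha$ under others.

\section{Modification to account for rival data sets}\label{s:mid}

The sufficiency part of Theorem~\ref{t:main} is a special case of a principle that also yields corrected bounds. Distances in this section are measured in the norm $(x^\top\Sigma^{-1}x)^{1/2}$.

\begin{theorem}\label{t:mid}
Let $C(x)\subseteq\R^d$, $x\in\R^d$, be any sets such that
\begin{equation}\label{mid}
\tfrac12(x+y)\in C(x)\cup C(y)\qquad\text{for all }x,y.
\end{equation}
If $X\sim N(\mu,\Sigma)$, then with probability at least $1-\alpha$ the distance from $\mu$ to $C(X)$ is less than $z_\alpha$.
\end{theorem}

Condition \eqref{mid} says that $C$ has coverage at least $1/2$ for all symmetric errors with two values. Widening any such procedure by $z_\alpha$ standard errors therefore gives coverage $1-\alpha$ for normal errors.

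\begin{corollary}\label{c:mid}
\begin{enumerate}
\item[(a)] For a given rule and a given $\Sigma$, let
\[
\Delta=\frac12\sup_{x,y}\ \min\left\{\frac{w(x)^\top(x-y)}{\sigma(w(x))},\ \frac{w(y)^\top(y-x)}{\sigma(w(y))}\right\},
\]
where $w(x),w(y)\ne0$. Then the critical value $z_\alpha+\Delta$ gives an error of at most $\alpha$. No smaller critical value does so for all dimensions, covariances and rules with at most this value of $\Delta$.
\item[(b)] For any contrasts $v_1,\dots,v_K$ and margins $\delta_j$, let $Z_j=(v_j^\top X-\delta_j)/\sigma(v_j)$. With probability at least $1-\alpha$,
\begin{equation}\label{sci}
v_j^\top\mu>\delta_j+\sigma(v_j)\left(\frac{Z_j+\min_kZ_k}{2}-z_\alpha\right)\qquad\text{for all }j.
\end{equation}
\end{enumerate}
\end{corollary}

The bounds \eqref{sci} all reach their margins exactly when the intersection-union test rejects, and each of them increases strictly with its own estimate. They hold for any $K$ and any correlation. For $K=2$, bounds compatible with this test were constructed in \cite{SBH} by partitioning.

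\section{Example}

Each of the four filters in \cite{BSS} selects $f=1$ if $r$ reaches a threshold, and $f=0$ otherwise. By Corollary~\ref{c:arms}(a), the selected test has error at most $\alpha$ for all sample sizes. The preceding test of $E$ against $P$ does not change this. If its hypothesis is true, every error requires its rejection, and otherwise only the selected test can err.

A filter need not be a switch, however. Consider the depression trial \cite{Hig}, as summarized in \cite{BSS}. The mean improvements in the arms $E$, $R$, $P$ were $10.2$, $9.4$, $8.3$. The standard deviations were $6.1$, $6.9$, $5.8$, and the group sizes $147$, $148$, $145$. We treat the standard deviations as known and take $\alpha=0.025$.

Suppose that the protocol had let the weight of the reference grow with its observed effect, as $f(r)=\min\{1,\max\{0,r/5\}\}$. Here $5$ is the historical reference effect. The trial gives $r=1.1$ and $f=0.22$. The selected contrast is estimated as $1.66$, with standard error $0.64$. We may thus claim
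\[
\mu_E-\mu_P>0.22\,(\mu_R-\mu_P)+0.40,
\]
although the fraction $0.22$ was chosen by the data from a continuum.

Suppose instead that the protocol had specified \eqref{sci} for the two hypotheses of the gold standard design, with margins $0$ and $-2.5$. The test statistics are $2.73$ and $4.35$. We obtain the simultaneous bounds $\mu_E-\mu_P>0.53$ and $\mu_E-\mu_R>-1.30$. With the same standard errors, the intersection-union bounds of \cite{SB} are $0.53$ and $-1.97$.

\section{Summary and discussion}

Whether a data-driven choice of contrast needs an adjustment can be read off from the rule alone. For normal estimates one has to exclude rivals, and for arbitrary distributions one has to exclude cycles. Hierarchical tests, intersection-union tests and the filters of three-arm trials are instances of this one condition. When it fails, the number of mutual rivals determines the distribution-free cost up to a factor two, and exactly in three-arm trials.

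The guarantees are one-sided and are not conditional on the selection. They concern the selected contrast only. In particular, passing a filter is not a confirmatory proof that the reference works. The necessity in Theorem~\ref{t:main} refers to all covariance matrices, and for a single $\Sigma$ more rules can be valid. In that case Lemma~\ref{l:first} below gives a necessary condition for validity at all sample sizes, and Corollary~\ref{c:mid}(a) gives a valid critical value. We have not obtained a complete characterization for a single $\Sigma$, nor one for two-sided intervals.

\appendix

\section{Validity under normal distributions}

We write $z=z_\alpha$ throughout the Appendix.

\begin{proof}[Proof of Theorem~\ref{t:mid}]
After an affine change of coordinates, $\mu=0$ and $\Sigma=I$. Let $\gamma$ be the standard normal measure. The Gaussian isoperimetric inequality \cite{Bor,ST} states that if a Borel set has measure $\Phi(a)$, then its open $t$-neighbourhood has measure at least $\Phi(a+t)$.

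Let $B$ be the closure of $\{x:\operatorname{dist}(0,C(x))\ge z\}$. By \eqref{mid} and continuity, $|x+y|\ge2z$ for all $x,y\in B$. So the open $2z$-neighbourhood of $B$ is disjoint from $-B$. Since $\gamma(-B)=\gamma(B)$, we have $\gamma(B)\le1/2$. If $\gamma(B)=\Phi(a)>0$, then
\[
\Phi(a+2z)\le1-\gamma(-B)=\Phi(-a).
\]
Hence $a\le-z$ and $\gamma(B)\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, (a)$\Rightarrow$(b)]
Put $C(x)=\R^d$ on the null set, and $C(x)=\{p:w(x)^\top p\ge w(x)^\top x\}$ elsewhere. If $(x+y)/2\notin C(x)$, then $x$ lies outside the null set and beats $y$. So \eqref{mid} holds. Outside the null set and for $w(x)\neq0$, the distance from $\mu$ to $C(x)$ is the positive part of $w(x)^\top(x-\mu)/\sigma(w(x))$. Now apply Theorem~\ref{t:mid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mid}]
(a) Take $C(x)=\{p:w(x)^\top p\ge w(x)^\top x-\Delta\sigma(w(x))\}$. Then \eqref{mid} is the definition of $\Delta$, and Theorem~\ref{t:mid} gives validity.

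For sharpness, fix $\Delta_0>0$. Among the coordinates with $x_j\le\min_kx_k+2\Delta_0$, select the largest. If $x$ selects $j$ and $y$ selects $k$, then
\[
(x_j-y_j)+(y_k-x_k)=(x_j-x_k)+(y_k-y_j)\le4\Delta_0 .
\]
So $\Delta\le\Delta_0$ for unit variances. Let $0<a<\Delta_0$ and $\tau=a/\sqrt{2\log d}$. Put $X_j=\sqrt{1-\tau^2}\,W_0+\tau W_j$, with independent standard normal $W_0,\dots,W_d$. As $d\to\infty$, the maximum and the minimum of the $X_j$ tend in probability to $W_0+a$ and $W_0-a$. So the maximum is selected with probability tending to one, and the critical value $c$ has limiting error $1-\Phi(c-a)$. If $c<z+\Delta_0$, this exceeds $\alpha$ for $a$ close to $\Delta_0$. For $\Delta_0=0$, a constant rule shows sharpness.

(b) Let $Z_j(x)=(v_j^\top x-\delta_j)/\sigma(v_j)$ and $M(x)=\min_kZ_k(x)$. Put
\[
C(x)=\{p:Z_j(p)\ge(Z_j(x)+M(x))/2\text{ for all }j\}.
\]
If $(x+y)/2\notin C(x)$, then $Z_j(y)<M(x)$ for some $j$, and so $M(y)<M(x)$. This cannot also hold with $x$ and $y$ exchanged, which gives \eqref{mid}. Each $Z_j$ is $1$-Lipschitz for our distance, so Theorem~\ref{t:mid} implies \eqref{sci}.
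\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
Affine changes of coordinates and positive rescaling of $w(x)$ preserve the relation `beats'. So let $\mu=0$, $\Sigma=I$ and $|w|=1$. Let $F(p)$ be the convex hull of all limits of sequences $w(p_n)$ with $p_n\to p$. The map $F$ has a closed graph and nonempty compact convex values.

Fix $0<t<z$, and let $D_t$ be the closed ball of radius $t$ about $0$. Kakutani's fixed point theorem, applied on $D_t\times D_1$ to
\[
(p,v)\mapsto\Bigl(\operatorname*{arg\,max}_{p'\in D_t}v^\top p'\Bigr)\times F(p),
\]
gives $p\in D_t$ and $v\in F(p)$ with $v^\top p=t|v|$.

Let $x$ satisfy $w(x)^\top x\ge z$. Then $x$ beats all points near $p$, so none of them beats $x$. Passing to the limit gives $\omega^\top(x-p)\ge0$ for every $\omega\in F(p)$. If $v\ne0$, it follows that $v^\top x\ge t|v|$. If $v=0$, write $0=\sum_i\lambda_i\omega_i$ with $\lambda_i>0$ and unit vectors $\omega_i\in F(p)$. Then $\omega_1^\top(x-p)=0$, so all such $x$ lie in one hyperplane. If this second case occurs for no $t$, let $t\uparrow z$ along a sequence for which $v/|v|$ converges.
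\end{proof}

\section{Necessity of the conditions}

\begin{lemma}\label{l:first}
Let $w$ be complete, and fix $\alpha$ and $\Sigma$. If $\Err(\alpha,\mu,\Sigma/n)\le\alpha$ for all $\mu$ and $n$, then every smooth $g\ge0$ with compact support satisfies
\begin{equation}\label{div}
\int\nabla g(x)^\top\frac{\Sigma w(x)}{\sigma(w(x))}\,dx\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon\sim N(0,\Sigma)$ and $s=n^{-1/2}$. Let $I_x$ be the indicator of $w(x)^\top\varepsilon\ge z\sigma(w(x))$. For fixed $x$ we have $\E I_x=\alpha$ and $\E[\varepsilon I_x]=\varphi(z)\Sigma w(x)/\sigma(w(x))$, where $\varphi=\Phi'$. The substitution $x=\mu+s\varepsilon$ gives
\begin{align*}
0&\ge\int g(\mu)\{\Err(\alpha,\mu,s^2\Sigma)-\alpha\}\,d\mu
=\int\E\bigl[\{g(x-s\varepsilon)-g(x)\}I_x\bigr]dx\\
&=-s\,\varphi(z)\int\nabla g(x)^\top\frac{\Sigma w(x)}{\sigma(w(x))}\,dx+O(s^2).
\end{align*}
Here we used that the Taylor remainder of $g$ has $L^1$-norm at most a constant times $s^2|\varepsilon|^2$. Divide by $s$ and let $n\to\infty$.
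\end{proof}

The vector field in \eqref{div} is bounded by $\|\Sigma\|^{1/2}$, so we may pass to limits in $\Sigma$. We also use the following fact. If $\psi$ is bounded and $\int\psi\,h^\top\nabla g\ge0$ for all $g$ as above, then $t\mapsto\int\psi(x)g(x+th)\,dx$ is nondecreasing. Hence, for every $t>0$,
\begin{equation}\label{mono}
\psi(x-th)\ge\psi(x)\qquad\text{for almost all }x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}, remaining parts]
Clearly (b) implies (c). A Borel function is approximately continuous almost everywhere. So if (a) fails, there are rivals $x_0,y_0$ at which $w$ is approximately continuous. This means that for each $\eta>0$, the set $\{p:|w(p)-w(x_0)|<\eta\}$ has density one at $x_0$, and likewise at $y_0$. Rivalry is defined by strict inequalities. Hence the rival pairs then form a set of positive measure in $\R^{2d}$.

\emph{(c)$\Rightarrow$(a) for complete rules.} Fix $h\ne0$, and use \eqref{div} with $\Sigma=hh^\top+\tau^2I$. As $\tau\to0$, the vector field tends to $\psi(x)h$, where $\psi(x)=\operatorname{sign}(w(x)^\top h)$. So \eqref{mono} holds. If $x$ and $x-h$ are rivals, then $\psi(x)=1$ and $\psi(x-h)=-1$. For each $h$, this happens only for a null set of $x$. By Fubini's theorem the rival pairs form a null set, and (a) follows.

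\emph{The last assertion, which also gives (b)$\Rightarrow$(a).} Write $x_0=c+h$ and $y_0=c-h$. The sets $G_\pm=\{p:\pm w(p)^\top h>0\}$ have density one at $c\pm h$. Given $\eta>0$, choose an open ball $U$ about $0$ such that the continuous functions
\[
\psi_\pm(t)=\frac{\operatorname{vol}\bigl(G_\pm\cap(c\pm th+U)\bigr)}{\operatorname{vol}(U)}
\]
satisfy $\psi_\pm(1)\ge1-\eta$. Let $g$ be the uniform density on $c+U$. Let $\Sigma_\tau=hh^\top/z^2+\tau^2I$, with standard errors $\sigma_\tau$. Let $\varepsilon_\tau=Wh/z+\tau W'$, where $W\in\R$ and $W'\in\R^d$ are independent and standard normal. Then
\[
\int g(\mu)\Err(\alpha,\mu,\Sigma_\tau)\,d\mu
=\int_{w(p)\ne0}\E\bigl[g(p-\varepsilon_\tau)\,\mathbf 1\{w(p)^\top\varepsilon_\tau\ge z\sigma_\tau(w(p))\}\bigr]dp .
\]
As $\tau\to0$, we have $z\sigma_\tau(w(p))\to|w(p)^\top h|$. So the indicator tends to one if $p\in G_\pm$ and $\pm W>z$. Since $g$ is lower semicontinuous, Fatou's lemma gives
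\[
\sup_{\mu,\Sigma}\Err(\alpha,\mu,\Sigma)\ge\alpha\,\E\bigl[\psi_+(W/z)+\psi_-(W/z)\bigm|W>z\bigr].
\]
Given $W>z$, the ratio $W/z$ tends to one in probability as $\alpha\to0$. The expectation therefore tends to $\psi_+(1)+\psi_-(1)\ge2-2\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:arms}]
(a) A nondecreasing $f$ gives a rule of the third type in Section~\ref{s:free}. For the converse, use \eqref{div} with $g(e,r)=g_1(e)g_2(r)$. The vector field depends on $r$ only, so its first component contributes zero. Its second component is $b(f(r))$, where $b(f)=-\frac{d}{df}\sigma((1,-f))$. Thus $\int g_2'(r)\,b(f(r))\,dr\ge0$ for all $g_2$, and $b\circ f$ is nonincreasing outside a null set. Since $\sigma((1,-f))$ is strictly convex in $f$, the function $b$ is strictly decreasing. The claim follows.

(b) For necessity, give arm $j$ variance one and all other arms variance $\tau^2\to0$. The vector field in \eqref{div} tends to $\mathbf 1\{S=j\}h$, where $-h$ is the unit vector of arm $j$. Now \eqref{mono} is the stated condition.

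For sufficiency, fix all controls except $X_j$. Almost surely, $\mathbf 1\{S=j\}$ then agrees almost everywhere with a nondecreasing function of $X_j$. The probability, given $X_j$, that the bound for $\mu_0-\mu_j$ fails is a decreasing function of $X_j$ with mean $\alpha$. Two such functions have nonpositive covariance. Hence $\Pr(S=j\text{ and the bound fails})\le\alpha\Pr(S=j)$, and we sum over $j$.
\end{proof}

\section{Arbitrary distributions}

\begin{lemma}\label{l:count}
Let $\kappa\ge1$. Suppose that every finite sequence $x_1,\dots,x_N$ with all $w(x_i)\neq0$ has a member that fails to beat at least $N/\kappa-1$ of the other members. Then $\Err^*(\alpha)\le\kappa\alpha$.
\end{lemma}

\begin{proof}
Let $B=\{\pi\le\alpha\}$, on which $w\ne0$, and suppose that $Q(B)>\kappa\alpha$. Draw $X_1,\dots,X_N$ independently from $Q(\,\cdot\mid B)$. Given $X_i$, the number of other members that it fails to beat is binomial. The success probability is at most $\pi(X_i)/Q(B)\le\alpha/Q(B)<1/\kappa$. By Hoeffding's inequality, this number reaches $N/\kappa-1$ with probability at most $\exp(-cN)$, for some $c>0$ and all large $N$. The assumption then gives $1\le N\exp(-cN)$, which is false for large $N$.
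\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:any}]
For the lower bounds we place masses on finitely many points at which $w\neq0$. The remaining mass is put at $-Lq$, with $L$ so large that all these points beat $-Lq$.

(a) If there is no cycle, every finite sequence has a member that beats no other member. So Lemma~\ref{l:count} applies with $\kappa=1$. Conversely, take a shortest cycle $x_1,\dots,x_k$ and give each point mass $\alpha/(k-1)$. Each point beats another one, so $\pi(x_i)\le\alpha$. The error is at least $k\alpha/(k-1)>\alpha$.

(b) Given $k$ mutual rivals, give each of them mass $\min(\alpha,1/k)$. Each then has $\pi\le\alpha$, which proves the lower bound.

For the upper bound let $m<\infty$. By Tur\'an's theorem, a graph on $N$ vertices without $m+1$ mutually adjacent vertices has at most $(1-1/m)N^2/2$ edges. So at least $N^2/(2m)-N/2$ pairs of members of a sequence are not rivals. In each such pair, one member fails to beat the other. Some member therefore fails to beat at least $N/(2m)-1/2$ others, and Lemma~\ref{l:count} applies with $\kappa=2m$.

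(c) It remains to prove the upper bound, for $m<\infty$. Write $x_i=(e_i,r_i)$ and $w(x_i)=(1,-f_i)$, and let $\ell_i(r)=e_i+f_i(r-r_i)$. Then $x_i$ beats $x_j$ exactly when $x_j$ lies strictly below the line $\ell_i$.

\emph{Step 1: the sequence splits into at most $m$ classes without rivals.} Points with equal $r$ are not rivals. For $r_i<r_j$, rivalry means
\[
f_i>\frac{e_j-e_i}{r_j-r_i}>f_j ,
\]
and we then write $i\prec j$. This relation is transitive. Indeed, for $r_i<r_j<r_k$, the slope from $x_i$ to $x_k$ is a weighted mean of the slopes from $x_i$ to $x_j$ and from $x_j$ to $x_k$. Chains thus consist of mutual rivals and have at most $m$ members. Classify each index by the length of the longest chain that ends in it.

\emph{Step 2: a class without rivals has no cycle.} This is a version of the result in \cite{Rose}. Suppose that $x_1,\dots,x_k$ is a shortest cycle in the class, with indices taken modulo $k$. Then $k\ge3$, and within the cycle $x_i$ beats only $x_{i+1}$. Hence
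\[
\ell_i(r_{i+1})>e_{i+1}=\ell_{i+1}(r_{i+1})\ge\ell_j(r_{i+1})\qquad\text{for all }j\ne i .
\]
So each of the $k$ lines is strictly the highest somewhere, and their slopes are distinct. If some $f_j$ lay strictly between $f_i$ and $f_{i+1}$, the display would give $\ell_j\le\max(\ell_i,\ell_{i+1})$ everywhere, which is impossible. Consecutive members of the cycle therefore have adjacent slopes. But the smallest slope has only one adjacent slope, whereas its member has two neighbours in the cycle. This is a contradiction.

The largest class has at least $N/m$ members, and by Step 2 one of them beats no other member of the class. Lemma~\ref{l:count} applies with $\kappa=m$.

(d) Write $x=(e,r)$ with $r\in\R^2$, and let $J$ be the rotation by a right angle. For $k=1,\dots,m$ put $c_k=(k,0)$ and $a_k=(-2k,0)$. Divide $\R^2$ into $m$ strips according to the nearest $c_k$. On strip $k$ let
\[
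w(e,r)=(1,-f(r)),\qquad f(r)=a_k+J(r-c_k).
\]
Within a strip we have $(w(x)-w(y))^\top(x-y)=0$, so there are no rivals. The rival number is therefore at most $m$.

For $n\ge1$ and small $\rho>0$, form the $k$-th cluster from the $2n+1$ points
\[
r=c_k+\rho(\cos\theta,\sin\theta),\qquad e=-k^2+a_k^\top(r-c_k),\qquad\theta\in\frac{2\pi}{2n+1}\mathbb Z .
\]
For $x$ in cluster $k$ and $y$ in cluster $l\ne k$, we have $w(x)^\top(x-y)\to(k-l)^2>0$ as $\rho\to0$. So for small $\rho$, points from different clusters are rivals, and the rival number equals $m$. Within a cluster, $w(x)^\top(x-y)=\rho^2\sin(\theta_y-\theta_x)$. Each point thus fails to beat exactly $n+1$ of the $m(2n+1)$ points, itself included.

Give every point mass $\alpha/(n+1)$. This is possible since $2m\alpha\le1$. Then $\pi=\alpha$ at all these points, and the error is at least $m\alpha(2n+1)/(n+1)$. Letting $n\to\infty$ and using (b) completes the proof.
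\end{proof}

\end{document}
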